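# Generalized Robinson–Foulds Distances in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized Robinson–Foulds distance compares two phylogenetic trees on $n$ taxa through a minimum-cost matching of their clusters. Known algorithms write down all $\Theta(n^2)$ pair costs. We compute the matching split and matching cluster distances exactly in deterministic $n^{1+o(1)}$ time. For the Jaccard and clustering information distances, whose costs are nonlinear, we obtain a $(1+\epsilon)$-approximation in $\epsilon^{-3}n^{1+o(1)}$ time, and any inverse-polynomial error in $O(n^{7/4+\eta})$ expected time for every $\eta>0$. We also reduce the time to compute all transfer indices from $O(n\log^3 n)$ to $O(n\log n)$.

## 1 Introduction

The Robinson–Foulds distance [19] between two phylogenetic trees counts the clusters, or splits, that occur in only one of them. It can be computed in linear time [12], but it is fragile: moving one leaf can raise it from zero to its maximum. A *generalized* Robinson–Foulds distance instead charges each pair of clusters according to how much they differ, and asks for the cheapest matching between the two trees [4, 5, 6, 16, 17, 21]. Such distances are used to evaluate reconstruction methods, to cluster collections of trees, and to align trees for visual comparison.

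The price of this robustness has been running time. Bogdanowicz and Giaro [5] and Lin, Rajan, and Moret [16] compute the matching split distance in $O(n^{2.5}\log n)$ time by filling in the cost matrix and solving an assignment problem. Almost-linear minimum-cost flow [7, 11] lowers this to $n^{2+o(1)}$. No assignment solver can take the approach further, since the matrix has $\Theta(n^2)$ entries, although the trees have size $O(n)$. To our knowledge, no subquadratic algorithm was known for any of these distances.

We give subquadratic algorithms for all of the distances listed in Section 3. The matching split and matching cluster distances are computed exactly in $n^{1+o(1)}$ time, which is optimal up to the subpolynomial factor. The main tool is an acyclic graph of size $O(n\log n)$ with exactly one path from each cluster of the first tree to each cluster of the second. The labels on that path add up to the $2\times2$ contingency table of the two clusters.

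The Jaccard and information-theoretic costs are nonlinear in this table, so they do not add along paths. By rounding partial sums, we approximate the Jaccard and clustering information distances within $1+\epsilon$ in $\epsilon^{-3}n^{1+o(1)}$ time. By combining cost scaling with range searching, we compute these two, and Smith's other two distances [21], to any inverse-polynomial error in $O(n^{7/4+\eta})$ expected time. All of our algorithms return a matching and allow trees of arbitrary degree.

Section 2 reviews earlier work. Section 3 defines the distances and states the flow formulation, with routine verifications deferred to Appendix A. Section 4 builds the graph and treats linear costs. Sections 5 and 6 treat nonlinear costs at low and high precision, and Section 6 ends with the main theorem. Section 7 lists what remains open.

## 2 Related Work

Nye, Liò, and Gilks [17] proposed matching the edges of two trees under a score based on the Jaccard index. Bogdanowicz and Giaro [5] and, independently, Lin, Rajan, and Moret [16] charged a pair of splits by the number of taxa that must change sides. This gives the matching split distance, whose rooted analogue is the matching cluster distance [6]. Böcker, Canzar, and Klau [4] formulated the problem for general costs. They also proved it NP-hard when the matching must preserve ancestry, a constraint we do not impose. Smith [21] introduced three information-theoretic costs. Arslan, Guralnik, and Koditschek [2] cite the expense of the matching split distance as a reason to design cheaper substitutes.

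A subquadratic bound was known for a simpler problem. The *transfer index* of a split is its matching split cost to the nearest split of the other tree, and it underlies the transfer bootstrap [15]. Truszkowski, Gascuel, and Swenson [22] compute all transfer indices in $O(n\log^3 n)$ time. This gives the minimum of each row of the cost matrix, but not an assignment.

The closest construction to ours is due to Chang, Gawrychowski, Mozes, and Weimann [10]. In work on planar distance emulators, they represent the dominance counts of a permutation by an acyclic graph of size $O(n\log n)$ with unique paths. In our terms, this is the case of two caterpillars. Section 4 extends it to arbitrary trees at the same size. For this we use the weight-balanced heavy paths of Sleator and Tarjan [20], together with the method of restricting one tree to the pieces of the other, as in Brodal and Mampentzidis [8].

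The rounding in Section 5 is the standard one for multiobjective paths; see [18]. Section 6 is a form of cost scaling [14] in which approximate dual solutions are accumulated, as in Zuzic's boosting framework for transshipment [23]. Running flow algorithms on compressed bipartite graphs goes back to Feder and Motwani [13]. Cabello et al. [9] combine this with range searching and almost-linear flow.

## 3 Overview of the Distances and the Flow Formulation

Let $X$ be the set of $n$ taxa. The *cluster* of a node in a rooted tree is the set of taxa below it. If we root an unrooted tree, each of its splits has a cluster as one side. Resolving high-degree nodes arbitrarily destroys no cluster.

We may therefore assume that the input consists of rooted binary trees $T_1,T_2$ on $X$, together with sets $U,V$ of non-root nodes to be matched. Normally these represent the nontrivial clusters or splits of the original trees. We write $A_u$ and $B_v$ for clusters of $T_1$ and $T_2$, and put $\nu=|U|+|V|\le 4n$. Logarithms are to base 2.

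For $R,A,B\subseteq X$, define
$$\operatorname{tab}_R(A,B)=\big(|R\cap A\cap B|,\ |(R\cap A)\setminus B|,\ |(R\cap B)\setminus A|,\ |R\setminus(A\cup B)|\big).$$
This vector is additive over disjoint sets $R$. Let $\operatorname{tab}(u,v)=\operatorname{tab}_X(A_u,B_v)$. A *table* is a vector $t=(t_{11},t_{10},t_{01},t_{00})$ of nonnegative integers with sum $n$ whose row and column sums are positive. Every $\operatorname{tab}(u,v)$ with $u\in U$ and $v\in V$ is a table.

**Definition 1** (see [4]). Given pair costs $c$ and penalties $p$, a matching $M\subseteq U\times V$ has cost
$$\sum_{(u,v)\in M}c(u,v)+\sum_{w\in U\cup V\text{ unmatched}}p(w).$$
The minimum cost is denoted OPT. When $c(u,v)=f(\operatorname{tab}(u,v))$, we call OPT the *generalized Robinson–Foulds distance* for $(f,p)$.

The standard choices are as follows, up to normalization. Here $A$ is the cluster of the unmatched node.

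| Distance | $f(t)$ | $p$ |
|---|---|---|
| Matching cluster [6] | $t_{10}+t_{01}$ | $\lvert A\rvert$ |
| Matching split [5, 16] | $\min(t_{10}+t_{01},\,t_{11}+t_{00})$ | $\min(\lvert A\rvert,n-\lvert A\rvert)$ |
| Jaccard, fixed integer order $k\ge1$ [4, 17] | $2-2J(t)^k$ | $1$ |
| Clustering information [21] | $\frac1n\sum_{i=0}^1\big(\psi(t_{i0},t_{i1})+\psi(t_{0i},t_{1i})\big)$ | $\frac1n\psi(\lvert A\rvert,n-\lvert A\rvert)$ |

In the last row, $\psi(a,b)=(a+b)\log(a+b)-a\log a-b\log b$. For the Jaccard row, let $J_{ij}=t_{ij}/(n-t_{1-i,1-j})$. Rooted trees use $J=J_{11}$, and unrooted trees use $J=\max(\min(J_{11},J_{00}),\min(J_{10},J_{01}))$. Smith's phylogenetic information and matching split information distances are recalled in Appendix A.3.

In all four rows, matching two nodes costs no more than their two penalties. Definition 1 therefore agrees with the definitions that use perfect matchings and dummy elements.

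We will also need the dual problem. Numbers $(y_u)_{u\in U}$ and $(z_v)_{v\in V}$ are *feasible* if $y_u+z_v\le c(u,v)$, $y_u\le p(u)$, and $z_v\le p(v)$ for all $u,v$.

**Definition 2.** A *network* is a directed acyclic graph whose vertices include $U$ and $V$, with no arc entering $U$ and no arc leaving $V$. Its *size* is its number of vertices and arcs.

**Lemma 3.** *Suppose a network of size at most $m$, where $m\ge n$, has a path from every $u\in U$ to every $v\in V$. Suppose its arc lengths and the penalties are nonnegative integers bounded by $n^{O(1)}$, and let $c(u,v)$ be the distance from $u$ to $v$. Then an optimal matching can be found deterministically in $m^{1+o(1)}$ time. Feasible $(y,z)$ with $\sum y_u+\sum z_v=\mathrm{OPT}$ can be found in $m^{1+o(1)}$ expected time.*

Lemma 3 follows from known flow algorithms and is proved in Appendix A.1.

## 4 Matchings with Linear Costs

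We first partition the nodes of $T_1$ recursively, so that the clusters in each part differ from one another on few taxa.

**Lemma 4.** *There is a rooted tree $\mathcal D$ of depth $O(\log n)$, whose vertices we call pieces, with the following properties. Each piece $C$ has a nonempty set $N_C$ of nodes of $T_1$ and a set $L_C\subseteq X$.*

1. *At the root, $N_C$ contains every node and $L_C=X$. At a leaf, $|N_C|=1$ and $L_C=\emptyset$.*
2. *An internal piece $C$ has at most three children $C'$. Their sets $N_{C'}$ partition $N_C$, and $L_{C'}\subseteq L_C$.*
3. *The set $H_C=A_u\setminus L_C$ is the same for all $u\in N_C$.*
4. *$\sum_C(|N_C|+|L_C|)=O(n\log n)$.*

*The tree can be built in $O(n\log n)$ time, with every $L_C$ sorted by a prescribed order of $X$.*

*Proof.* At each internal node of $T_1$, call the child with the larger cluster heavy, breaking ties arbitrarily, and call the other child light. This divides the nodes into heavy paths, each ending in a leaf. A downward path meets at most $1+\log n$ of them [20].

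Let $L(s)$ be the cluster of the light child of $s$, or $\{s\}$ if $s$ is a leaf. For a segment $S$ of a heavy path, let $L(S)$ be the disjoint union of the sets $L(s)$ over $s\in S$. For a whole heavy path, this is the cluster of its top node.

A segment $S$ defines two pieces, both with $L_C=L(S)$. The piece $\mathrm{chain}(S)$ has node set $S$. The piece $\mathrm{side}(S)$ has all nodes in the subtrees rooted at light children of nodes of $S$. We arrange the pieces as follows, omitting those with no nodes.

- The root of $\mathcal D$ has children $\mathrm{chain}(P)$ and $\mathrm{side}(P)$, where $P$ is the topmost heavy path.
- If $|S|>1$, choose a weighted median $s\in S$, so that the parts $S'$ above $s$ and $S''$ below $s$ satisfy $|L(S')|,|L(S'')|\le|L(S)|/2$. The children of $\mathrm{chain}(S)$ are the chain pieces of $S',\{s\},S''$. The children of $\mathrm{side}(S)$ are their side pieces.
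- The children of $\mathrm{side}(\{s\})$ are $\mathrm{chain}(P)$ and $\mathrm{side}(P)$, where $P$ is the heavy path starting at the light child of $s$.
- The only child of $\mathrm{chain}(\{s\})$ is a leaf piece with node set $\{s\}$.

Properties 1 and 2 are immediate. Property 3 is trivial for the root and the leaves, and holds with $H_C=\emptyset$ for side pieces. For $\mathrm{chain}(S)$, the set $H_C$ is the cluster of the heavy child of the lowest node of $S$, or is empty if that node is a leaf.

Consider a downward path in $\mathcal D$. The number $|L_C|$ never increases and is positive until the last step. Each earlier step enters a new heavy path, passes to a median $\{s\}$, or reduces $|L_C|$ by at least half. The first two events occur at most once per heavy path, so the depth is $O(\log n)$.

At any one depth, the node sets are disjoint. By induction on the depth, so are the sets $L(S)$ of distinct segments. Each taxon thus lies in at most two sets $L_C$ per depth, which gives property 4.

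Finally, membership in $L(S)$ takes two constant-time ancestor tests. The children of a piece can therefore be formed by scanning its two lists, and this preserves the order of the taxa. ∎

A *trace* on a piece $C$ is a set $B_v\cap L_C$, where $v$ is a node of $T_2$. A piece with few taxa has few distinct traces, and we spend one vertex on each.

> **Algorithm 1: Build the Table Network**
>
> 1. Order $X$ from left to right in $T_2$, so that every $B_v$ is an interval. Compute $\mathcal D$.
> 2. Create a vertex $(C,Z)$ for each piece $C$ and each distinct trace $Z$ on $C$.
> 3. For each vertex $(C,Z)$ and each child $C'$ of $C$, add an arc from $(C',Z\cap L_{C'})$ to $(C,Z)$. Label it $\operatorname{tab}_R(H_{C'},Z)$, where $R=L_C\setminus L_{C'}$.
> 4. Identify $u\in U$ with the only vertex of its leaf piece. Identify $v\in V$ with $(\text{root},B_v)$.

**Lemma 5.** *Algorithm 1 builds a network of size $O(n\log n)$ in $O(n\log n)$ time. For each $u\in U$ and $v\in V$ there is exactly one path from $u$ to $v$. It has $O(\log n)$ arcs, and its labels sum to $\operatorname{tab}(u,v)$.*

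*Proof.* Let $C_0,\dots,C_d$ be the pieces from the leaf piece of $u$ up to the root. Any path from $u$ to $v$ visits these pieces in order. A vertex of $C_i$ has exactly one incoming arc from $C_{i-1}$. Walking backward from $v$ therefore gives exactly one path, and its vertices are $(C_i,B_v\cap L_{C_i})$.

Let $R_i=L_{C_i}\setminus L_{C_{i-1}}$. On $R_i$, the set $H_{C_{i-1}}$ agrees with $A_u$ by property 3, and $B_v\cap L_{C_i}$ agrees with $B_v$. The $i$th label is thus $\operatorname{tab}_{R_i}(A_u,B_v)$. The sets $R_i$ partition $X$, so the labels sum to $\operatorname{tab}(u,v)$.

The traces on $C$ form a laminar family, so there are at most $2|L_C|+1$ of them. Every vertex has in-degree at most three, and property 4 bounds the size.

For the running time, process $\mathcal D$ from the top. Store each trace as an interval of positions in the sorted list $L_C$, with a fixed code for the empty trace. For a child $C'$, compute prefix counts of $L_{C'}$, $R\cap H_{C'}$, and $R\setminus H_{C'}$ along this list. Membership of a taxon of $R$ in $H_{C'}$ is an ancestor test against any node of $N_{C'}$. Each label and each restricted trace then takes constant time. Radix sort removes duplicate traces in $O(|L_C|)$ time. Property 4 bounds the total. ∎

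**Lemma 6.** *The matching cluster and matching split distances, with optimal matchings, can be computed deterministically in $n^{1+o(1)}$ time.*

*Proof.* Give an arc with label $\ell$ the length $\ell_{10}+\ell_{01}$. By Lemma 5, the distance from $u$ to $v$ is their matching cluster cost.

For the matching split cost, add a second copy of the network with lengths $\ell_{11}+\ell_{00}$, sharing only $U$ and $V$ with the first. A path cannot change copies, so the distance is the smaller of the two linear forms. In both cases Lemma 3 applies with $m=O(n\log n)$. ∎

**Corollary 7.** *The transfer indices of all splits of $T_1$ with respect to $T_2$ can be computed in $O(n\log n)$ time.*

*Proof.* Let $U$ and $V$ represent all splits of the original trees, including the trivial ones. The transfer index of $u$ is its distance to the set $V$ in the matching split network. One pass in reverse topological order finds all these distances. ∎

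## 5 Matchings with Stable Costs

A nonlinear cost cannot be charged arc by arc. Instead, we let each path remember an approximation of its label sum and pay at the end. For nonnegative vectors, write $a\approx_\delta a'$ if $e^{-\delta}a\le a'\le e^\delta a$ in every coordinate. Adding the same nonnegative vector to both sides preserves this relation.

**Definition 8.** The pair $(f,p)$ is *stable* if there is a constant $K\ge1$ such that:

- $f(t')\le e^{K\delta}f(t)$ for all $\delta>0$ and all tables $t\approx_\delta t'$;
- every value of $f$ and $p$ is zero or lies in $[n^{-K},n^K]$, and can be computed to any inverse-polynomial relative error in polylogarithmic time.

The Jaccard and clustering information costs are stable (Appendix A.2).

For $0<\delta\le1$, put $b_0=0$ and $b_{i+1}=\lfloor(1+\delta)b_i\rfloor+1$. The intervals $[b_i,b_{i+1})$ divide $\{0,\dots,n\}$ into $O(\delta^{-1}\log n)$ classes. The *$\delta$-type* of an integer vector lists the classes of its coordinates. Vectors of the same $\delta$-type are related by $\approx_\delta$.

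> **Algorithm 2: Approximate a Stable Distance**
>
> Let $d$ be the depth of $\mathcal D$, and let $\delta=1/\lceil 8Kd/\epsilon\rceil$.
>
> 1. Build the table network. Give each $u\in U$ one *state*, the zero vector. The states will be vertices of a new network.
> 2. Visit the other vertices $w$ in topological order.
>    - (a) For every arc $w'\to w$ with label $\ell$ and every state $a$ of $w'$, form $a+\ell$.
>    - (b) Keep one of these vectors for each $\delta$-type that occurs. These are the states of $w$.
>    - (c) For each arc and state in (a), add an arc of length zero from $a$ to the state of $w$ with the type of $a+\ell$.
> 3. For each $v\in V$, join every state $t$ of $v$ to a new sink representing $v$, by an arc of length $f(t)$.
> 4. Round the lengths and penalties to integer multiples of $\epsilon n^{-K}/32$, changing each by a factor in $[e^{-\epsilon/8},e^{\epsilon/8}]$. Rescale to integers and apply Lemma 3.

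**Lemma 9.** *For stable $(f,p)$ and $1/n\le\epsilon\le1$, Algorithm 2 returns a matching of cost at most $(1+\epsilon)\mathrm{OPT}$ in deterministic $\epsilon^{-3}n^{1+o(1)}$ time.*

*Proof.* By induction, every state of $w$ is the exact label sum of some path from $U$ to $w$. In particular, the states of $v\in V$ are tables, so step 3 is well defined. Also, every state of $(C,Z)$ has coordinate sum $|L_C|$.

The path from $u$ to $v$ lifts to exactly one path in the new network, and there is no other. After $i$ arcs, its state is related by $\approx_{i\delta}$ to the true partial sum. By stability, its length is within a factor $e^{Kd\delta}\le e^{\epsilon/8}$ of $f(\operatorname{tab}(u,v))$. Step 4 is possible because nonzero values are at least $n^{-K}$. The cost of every matching is thus preserved within a factor $e^{\epsilon/4}$, and the output costs at most $e^{\epsilon/2}\mathrm{OPT}\le(1+\epsilon)\mathrm{OPT}$.

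To bound the time, consider the states of one vertex, and let $s$ be their common coordinate sum. Fix which coordinate is largest, and fix the classes of the other three. The sum of those three varies by at most $\delta s$. The largest coordinate is at least $s/4$, so it varies by a factor of at most $1+4\delta$ and meets $O(1)$ classes.

Each vertex therefore has $O((\delta^{-1}\log n)^3)$ states, and the new network has size $O(\epsilon^{-3}n\log^7n)$. Its lengths are polynomially bounded, so Lemma 3 gives the claimed time. ∎

## 6 Matchings with Smooth Costs

The bound of Lemma 9 ceases to be subquadratic at $\epsilon=n^{-1/3}$. To reach every inverse-polynomial error, we approximate reduced costs repeatedly rather than approximating the costs once. This section uses the real RAM, as in [1], and assumes that $n$ exceeds a suitable constant.

**Definition 10.** The pair $(f,p)$ is *smooth* if its values are polynomially bounded and, for all constants $\gamma,\kappa>0$, there is a constant $D$ with the following property. After $n\log^{O(1)}n$ preprocessing time, each penalty is available within error $n^{-\kappa}$. Moreover, given a table $t$, we can describe in constant time a function $f_t$ such that, for all tables $t'\approx_{n^{-\gamma}}t$:

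- $|f_t(t')-f(t')|\le n^{-\kappa}$;
- the condition $f_t(t')\le\theta$ is given by a Boolean combination, depending only on $t$, of at most $D$ polynomial inequalities of degree at most $D$ in $(t',\theta)$.

The Jaccard costs and all three of Smith's costs are smooth (Appendix A.3).

A *threshold graph* for costs $c$ and numbers $(y,z)$ is a network in which $v$ is reachable from $u$ exactly when $c(u,v)\le y_u+z_v$. We first show that threshold graphs suffice, and then construct them.

Given $(y,z)$, the *reduced costs* are
$$r(u,v)=c(u,v)-y_u-z_v,\qquad r(u)=p(u)-y_u,\qquad r(v)=p(v)-z_v.$$
Let $j^*$ be the least integer with $2^{j^*}>2\nu$. For a unit $\sigma>0$, we round a reduced cost $r\ge0$ to
$$\rho(r)=\begin{cases}0&\text{if } r\le\sigma,\\ 2^{j-1}&\text{if } 2^{j-1}\sigma<r\le2^j\sigma,\quad 1\le j\le j^*,\\ 2^{j^*}&\text{if } r>2^{j^*}\sigma.\end{cases}$$
Then $\sigma\rho(r)\le r$ in all cases, and $r\le2\sigma\rho(r)+\sigma$ in the first two.

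> **Algorithm 3: Scale with Threshold Graphs**
>
> Let $W\ge1$ bound the absolute values of all costs and penalties. Let $\epsilon\in(0,1/2]$ be the permitted additive error.
>
> 1. Set every $y_u$ and $z_v$ to $-W$. Set $\Delta\leftarrow2\nu W$.
> 2. Perform the following rounds.
>    - (a) Set $\sigma\leftarrow\Delta/(2\nu)$. For $j=0,\dots,j^*$, build a threshold graph for $(y+2^j\sigma,z)$. Let these graphs share only $U$ and $V$.
>    - (b) In graph $j\ge1$, give the arcs leaving $U$ length $2^{j-1}$. Give all other arcs length zero. Add one more vertex, with arcs of length $2^{j^*}$ from all of $U$ and arcs of length zero to all of $V$.
>    - (c) Apply Lemma 3 with penalties $\rho(r(w))$. Let $M$ be the matching and $(y',z')$ the dual solution.
>    - (d) If $2\Delta\le\epsilon$, return $M$. Otherwise set $(y,z)\leftarrow(y,z)+\sigma(y',z')$ and $\Delta\leftarrow3\Delta/4$.

**Lemma 11.** *Algorithm 3 returns a matching of cost at most $\mathrm{OPT}+\epsilon$ after $O(\log(\nu W/\epsilon))$ rounds.*

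*Proof.* For a matching $M$, let $r(M)$ be the total reduced cost of its pairs and unmatched nodes. Let $\rho(M)$ be the total of their rounded values. The cost of $M$ equals $r(M)+\sum y_u+\sum z_v$. Hence the gap
$$g=\mathrm{OPT}-\sum y_u-\sum z_v$$
equals $\min_M r(M)$.

We show that each round starts with $(y,z)$ feasible and $g\le\Delta$. Initially the reduced costs are nonnegative, and the empty matching gives $g\le2\nu W$.

In the network of step 2b, the distance from $u$ to $v$ is exactly $\rho(r(u,v))$. The matching $M$ of step 2c therefore minimizes $\rho(\cdot)$, and so $\sigma\rho(M)\le g\le\Delta$. Since $2^{j^*}\sigma>\Delta$, no term of $\rho(M)$ falls in the third case of the rounding. There are at most $\nu$ terms, so
$$g\le r(M)\le2\sigma\rho(M)+\Delta/2.\tag{1}$$

The update preserves feasibility, because $\sigma(y'_u+z'_v)\le\sigma\rho(r(u,v))\le r(u,v)$, and likewise for the penalties. It raises the dual value by $\sigma\rho(M)$. By (1), the new gap is at most $g/2+\Delta/4\le3\Delta/4$. This proves the invariant.

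Also by (1), the cost of $M$ exceeds OPT by $r(M)-g\le g+\Delta/2\le2\Delta$. The number of rounds follows from the geometric decrease of $\Delta$. ∎

Our threshold graphs come from the following data structure.

**Lemma 12** (Agarwal, Matoušek, and Sharir [1, Theorem 1.4], in dimension three). *Fix $\gamma>0$ and $D$. Any $m$ points in $\mathbb R^3$, weighted in a semigroup with constant-time addition, can be preprocessed in $O(m^{1+\gamma})$ expected time. The total weight in a range defined by a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$ can then be found in $m^{2/3}\log^{O(1)}m$ time.*

We use the semigroup of nonempty subsets of $V$ under union. A subset is represented by a vertex from which exactly its members are reachable in $V$. To add two subsets, we create a vertex with an arc to each representative. Coinciding points are merged in the same way. A query with a nonempty answer then returns a vertex that reaches exactly the nodes in the range.

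Within a piece of $\mathcal D$, a cluster of $T_2$ is described by its trace and just two further numbers. This is why three dimensions suffice.

> **Algorithm 4: Build a Threshold Graph**
>
> Let $\delta=1/\lceil n^\gamma\rceil$. Steps 1 and 2 do not depend on $(y,z)$ and are performed once.
>
> 1. Select the topmost pieces $C$ of $\mathcal D$ with $|L_C|\le n^{1/4}$. Perform the remaining steps for each of them.
> 2. For every $v\in V$, compute $\xi_v=|B_v\cap H_C|$ and $\xi'_v=|B_v\setminus(L_C\cup H_C)|$. Put
> $$q(\xi,\xi')=(\xi,\ |H_C|-\xi,\ \xi',\ n-|L_C|-|H_C|-\xi').$$
> Group the nodes $v$ by their trace on $C$ and the $\delta$-type of $q(\xi_v,\xi'_v)$. Fix a member $v_G$ of each group $G$.
> 3. For each group $G$, build the structure of Lemma 12 on the points $(\xi_v,\xi'_v,z_v)$, $v\in G$, with weights $\{v\}$.
> 4. For each $u\in U\cap N_C$ and each group $G$, let $t=\operatorname{tab}(u,v_G)$ and $a=t-q(\xi_{v_G},\xi'_{v_G})$. Query the range
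> $$\{(\xi,\xi',\zeta): f_t(a+q(\xi,\xi'))\le y_u+\zeta\},$$
> written as in Definition 10. If the answer is nonempty, add an arc from $u$ to the returned vertex.

**Lemma 13.** *Let $(f,p)$ be smooth, and fix $\gamma,\kappa>0$. There are costs $c$, independent of $(y,z)$, with $|c(u,v)-f(\operatorname{tab}(u,v))|\le n^{-\kappa}$ for all $u,v$, for which Algorithm 4 builds a threshold graph of size $O(n^{7/4+2\gamma})$ in $O(n^{7/4+2\gamma})$ expected time.*

*Proof.* By Lemma 4, each $u\in U$ belongs to exactly one selected piece $C$. Let $v$ belong to the group $G$ of that piece. By property 3, $q(\xi_v,\xi'_v)=\operatorname{tab}_{X\setminus L_C}(A_u,B_v)$. Since $v$ and $v_G$ have the same trace, $a=\operatorname{tab}_{L_C}(A_u,B_v)$. Consequently
$$\operatorname{tab}(u,v)=a+q(\xi_v,\xi'_v)\approx_\delta t.$$
Define $c(u,v)=f_t(\operatorname{tab}(u,v))$. As $\delta\le n^{-\gamma}$, Definition 10 gives the error bound. The point of $v$ lies in the query range exactly when $c(u,v)\le y_u+z_v$, so the output is a threshold graph.

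We turn to the running time. The parent of a selected piece has more than $n^{1/4}$ taxa in its set $L$. By properties 2 and 4, there are $O(n^{3/4}\log n)$ selected pieces. For each one, step 2 takes $O(n\log n)$ time by prefix sums and sorting, and step 3 takes $O(n^{1+\gamma})$ expected time. These costs total $O(n^{7/4+2\gamma})$.

A selected piece has $O(n^{1/4})$ traces, and there are $O((n^\gamma\log n)^4)$ types. It therefore has $b=O(n^{1/4+5\gamma})$ groups. The table $t$ is found in $O(\log n)$ time by walking backward in the network of Lemma 5. Up to logarithmic factors, the queries for one node $u$ cost
$$\sum_G|G|^{2/3}\le b^{1/3}|V|^{2/3}=O(n^{3/4+5\gamma/3}),$$
by Hölder's inequality. Summing over $u$ again gives $O(n^{7/4+2\gamma})$.

The size of the graph is bounded by the time spent. We make this bound hold with certainty by restarting any run that exceeds twice the expected-time bound. ∎

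We can now state the main result.

**Theorem 14.** *For two phylogenetic trees of arbitrary degree on the same $n$ taxa:*

1. *The matching split and matching cluster distances can be computed exactly in deterministic $n^{1+o(1)}$ time.*
2. *For $1/n\le\epsilon\le1$, the Jaccard distances of fixed order and the clustering information distance can be approximated within a factor $1+\epsilon$ in deterministic $\epsilon^{-3}n^{1+o(1)}$ time.*
3. *For all constants $\kappa,\eta>0$, the distances in part 2, the phylogenetic information distance, and the matching split information distance can be computed within additive error $n^{-\kappa}$ in $O(n^{7/4+\eta})$ expected time on a real RAM.*

*Each algorithm also returns a matching with the stated guarantee.*

*Proof.* Part 1 is Lemma 6. Part 2 follows from Lemmas 9 and 15.

For part 3, the costs are smooth by Lemma 16. Apply Lemma 13 with $\gamma=\eta/3$ and error $n^{-\kappa-2}$, and approximate the penalties to the same error. Run Algorithm 3 on these costs with $\epsilon=n^{-\kappa-2}$.

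The cost of a matching has at most $4n$ terms. By Lemma 11, the true cost of the output exceeds the optimum by at most $(8n+1)n^{-\kappa-2}\le n^{-\kappa}/2$. The algorithm builds $O(\log^2n)$ threshold graphs and makes $O(\log n)$ calls to Lemma 3. Its expected time is $n^{7/4+2\eta/3+o(1)}$.

Finally, Lemma 5 supplies the table of each matched pair in $O(\log n)$ time, so the cost of the output can be evaluated to the required accuracy in near-linear time. ∎

## 7 Conclusion

None of the distances considered here requires its cost matrix to be written down. For the matching split and matching cluster distances, the running time is now determined up to a subpolynomial factor. That factor comes entirely from the flow algorithm, since our reduction takes $O(n\log n)$ time.

For nonlinear costs a gap remains. Our almost-linear algorithm is an approximation scheme, and our high-precision algorithm has exponent $7/4+\eta$. We do not know whether the clustering information distance can be computed to every inverse-polynomial error in almost-linear time.

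We have not implemented the algorithms, and almost-linear flow is not currently practical. Algorithm 1, however, uses only tree traversals, prefix sums, and radix sort, and its output can be passed to any flow solver. Even successive shortest paths with a binary heap computes the matching split distance in $O(n^2\log^2n)$ time and $O(n\log n)$ space. It would be useful to learn how practical flow solvers behave on these networks.

## A Details of the Flow Formulation and the Costs

### A.1 Flows and Duals

We use two published results. First, on a graph of size $m$ with polynomially bounded integer demands, costs, and capacities, an integral minimum-cost flow can be computed deterministically in $m^{1+o(1)}$ time [7]. Second, with polynomially bounded integer lengths and no negative cycle, single-source distances can be computed in $m\log^{O(1)}m$ expected time [3].

*Proof of Lemma 3.* Add a vertex $o$, with arcs $u\to o$ of length $p(u)$ and arcs $o\to v$ of length $p(v)$. Give each $u$ supply one, each $v$ demand one, and $o$ net supply $|V|-|U|$. Give every arc capacity $\nu+1$. The graph is acyclic and the total supply is at most $\nu$, so no feasible flow saturates an arc.

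A matching yields a flow of equal cost: route its pairs along shortest paths, and use the arcs at $o$ for unmatched nodes. Conversely, in an integral flow, the unit paths that avoid $o$ define a matching of no greater cost. The minimum flow cost is therefore OPT.

To extract the matching, process the vertices in topological order. At each vertex, concatenate the lists of origins of the arriving units, and split the result by size among the outgoing arcs. Balanced search trees do this in $O(m\log m)$ total time.

The residual graph of an optimal flow has no negative cycle. Let $\pi$ be its distances from a new source joined to every vertex at length zero, shifted so that $\pi(o)=0$. For every arc $a\to b$, the difference $\pi(b)-\pi(a)$ is at most its length, with equality if it carries flow.

Put $y_u=-\pi(u)$ and $z_v=\pi(v)$. Summing the inequalities along paths shows that $(y,z)$ is feasible. Summing the equalities, weighted by the flow, gives $\mathrm{OPT}=\sum y_u+\sum z_v$. ∎

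### A.2 Stability

**Lemma 15.** *The Jaccard and clustering information costs are stable.*

*Proof.* Let $t\approx_\delta t'$. The quantity
$$1-J_{ij}=\frac{t_{i,1-j}+t_{1-i,j}}{t_{ij}+t_{i,1-j}+t_{1-i,j}}$$
changes by a factor of at most $e^{2\delta}$. So does $1-J$, which is formed from these quantities by minima and maxima. The function $\phi(x)=2-2(1-x)^k$ is increasing and concave on $[0,1]$, with $\phi(0)=0$. Hence $x'\le e^{2\delta}x$ implies $\phi(x')\le e^{2\delta}\phi(x)$. The Jaccard cost is $\phi(1-J)$, and its nonzero values lie in $[2/n,2]$.

The function $\psi$ is homogeneous of degree one. It is nondecreasing in each argument, since it is symmetric and $\partial\psi/\partial a=\log((a+b)/a)\ge0$. Thus the clustering information cost satisfies $f(t')\le e^\delta f(t)$. On nonnegative integers, $\psi(a,b)$ is zero when $ab=0$ and is at least $\psi(1,1)=2$ otherwise. Also $\psi(a,b)\le a+b$, so the nonzero costs and penalties again lie in $[2/n,2]$.

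In both cases, evaluation needs only arithmetic and logarithms to $O(\log n)$ bits. ∎

### A.3 Smoothness

We first recall Smith's remaining two costs [21]. For $b\in\{1,3,5\}$, let $g_b(x)=\log\big((2x-b)!!\big)$, with $m!!=1$ for $m\le1$. The information in a split with sides of sizes $x,x'\ge1$ is
$$h(x,x')=g_5(x+x')-g_3(x)-g_3(x').$$
It is zero if a side is empty. Both distances have penalty $h(|A|,n-|A|)$ and pair cost $p(u)+p(v)-2s(t)$. The two penalties can be read from the row and column sums of $t$.

For matching split information, $s(t)=\max(h(t_{11},t_{00}),h(t_{10},t_{01}))$. For phylogenetic information, $s(t)=0$ if all four cells are positive. If $t_{10}=0$, then
$$s(t)=p(u)+p(v)-\big(g_5(n)-g_3(t_{11})-g_3(t_{00})-g_1(t_{01})\big).$$
The other cases follow by exchanging the sides of a split.

**Lemma 16.** *The Jaccard, clustering information, phylogenetic information, and matching split information costs are smooth.*

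*Proof.* All values are polynomially bounded. For the Jaccard costs, take $f_t=f$. The condition $f(t')\le\theta$ is a Boolean combination of the inequalities
$$(2-\theta)(n-t'_{1-i,1-j})^k\le2(t'_{ij})^k.$$

For the other three costs, let $\delta=n^{-\gamma}\le1/20$. Tables $t'\approx_\delta t$ have the same zero cells as $t$, so one formula for $f$ applies to all of them. That formula is a linear combination of $O(1)$ terms $g(x')$ with bounded coefficients, or the minimum of two such combinations. Here $x'$ is a sum of cells of $t'$, and $g$ is $x\log x$ or some $g_b$. It suffices to approximate each term within $O(n^{-\kappa-1})$ by a polynomial of constant degree.

Each $g$ extends to real $x\ge3$ with $|g^{(j)}(x)|=O(x^{1-j})$ for every fixed $j\ge2$. This is immediate for $x\log x$. For $g_b$ it follows from
$$(2x-b)!!=\frac{2^{x-(b-1)/2}\,\Gamma(x-b/2+1)}{\sqrt\pi},\qquad \big|(\ln\Gamma)^{(j)}(w)\big|=(j-1)!\sum_{i\ge0}(w+i)^{-j}.$$

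Let $x$ be the corresponding sum of cells of $t$, so that $|x'-x|\le2\delta x$. If $2\delta x<1$, then $x'=x$ by integrality, and a constant suffices.

Otherwise $x\ge10$ and $x'\ge x/2$. Choose a constant integer $d\ge1$ with $\gamma(d+1)\ge\kappa+2$, and interpolate $g$ at $x,x+1,\dots,x+d$. Since $d\le2d\delta x$, the interpolation error at $x'$ is at most
$$\sup_{w\ge x/2}|g^{(d+1)}(w)|\cdot(2\delta x+d)^{d+1}=O(x\delta^{d+1})=O(n^{-\kappa-1}).$$

Errors in the interpolated values are magnified by $O(n^d)$. We therefore tabulate each $g$ on $\{0,\dots,n+d\}$ within error $n^{-\kappa-d-1}$. This takes $n\log^{O(1)}n$ time and also supplies the penalties. Each interpolating polynomial is then found in constant time.

The resulting $f_t$ is a polynomial of degree at most $d$, or the minimum of two such polynomials, as Definition 10 requires. ∎
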